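# Weight-balanced search trees with optimal balance and almost optimal height

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jugé's grandchildren-weight-balanced trees bound the weight of a child by about $0.7071$, and that of a grandchild by about $0.4783$, times the weight of a node. Their height is at most about $1.8798\log_2 n$, and they need $O(1)$ amortised rotations per update. We lower the two ratios to $2/3$ and $2/5$, which are exactly optimal, and obtain the optimal ratios for any fixed number of generations. At the same time we achieve either height $\lceil(1+\varepsilon)\log_2(n+1)\rceil$ with $O(1)$ *worst-case* rotations, or height $\lceil\log_2(n+1)+\varepsilon\rceil$ with $O(1)$ amortised rotations. Weights are the only balance information stored in the nodes. If rounding is allowed at small nodes, we also maintain any child ratio above $1/2$ with $O(1)$ amortised rotations, and show that ratios below $0.5698$ force $\Omega(\log n)$ rotations in the worst case.

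## 1. Introduction

We call the empty subtrees of a binary search tree its *leaves*. The *weight* $|v|$ of a node is the number of leaves below it, so a tree with $n$ keys has weight $w=n+1$. The *height* $h(v)$ is the largest distance from $v$ to a leaf below it. The *external path length* is the sum of the depths of the leaves. Logarithms are binary. Every tree has height at least $\lceil\log w\rceil$ and external path length at least $w\log w$.

An *update* is an insertion or a deletion. Update sequences start from the empty tree, and invariants must hold between updates.

### 1.1 Previous results

A tree is in $\mathsf{BB}[\gamma]$ if every child has at least $\gamma$ times the weight of its parent (Nievergelt and Reingold [12]). Blum and Mehlhorn [3] maintain these trees for $2/11<\gamma\le 1-1/\sqrt2$ in $O(\log n)$ worst-case time, with $O(1)$ amortised rotations in the interior of this range. Lai and Wood [9] gave a top-down algorithm. Tighter balance can be maintained by partial rebuilding [13], but this restructures $\Theta(\log n)$ nodes per update amortised, and $\Theta(n)$ in the worst case.

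Jugé [8] introduced the class $\mathsf{GCB}[\alpha,\beta]$, in which every child of a node $v$ weighs at most $\alpha|v|$ and every grandchild at most $\beta|v|$. He maintains these trees top-down, in $O(\log n)$ worst-case time, for
$$1/\sqrt2\le\alpha<3/4,\qquad (\sqrt{1+4\alpha}-1)/2\le\beta\le\alpha^2 .$$
Except in limit cases, his algorithm uses $O(1)$ amortised rotations. To our knowledge this is the best previous result on maintaining weight-balanced trees; see also the recent overview in [7].

Without weight balance, smaller heights are known. Andersson, Icking, Klein and Ottmann [1] achieve $\lceil(1+\varepsilon)\log w\rceil$ with $O(1)$ worst-case rotations. Fagerberg [6] achieves $\lceil\log w+\varepsilon\rceil$ with $O(1/\varepsilon)$ amortised rebalancing work, matching his lower bound [5].

### 1.2 New results

Call a tree **$J$-balanced** if
$$|u|\le \frac{2}{2^j+1}\,|v|\qquad\text{whenever $u$ is a descendant of $v$ at distance } j,\ 1\le j\le J .$$
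Thus $1$-balanced means $\mathsf{BB}[1/3]$, and $2$-balanced means $\mathsf{GCB}[2/3,2/5]$.

None of these ratios can be lowered. Every tree of weight $2^j+1$ has an internal node at depth $j$, and that node has weight at least $2$.

**Theorem 1.** Fix $J\ge1$ and $0<\varepsilon\le1$. One can maintain a $J$-balanced search tree in which every node satisfies
$$h(v)\le\lceil(1+\varepsilon)\log|v|\rceil .$$
Each node stores only its key, its weight and two child pointers, and the tree has a header of $O(1)$ words. Updates take $O(\log n)$ worst-case time with either of two algorithms:

- (a) one top-down pass with fixed look-ahead, using $O(1)$ amortised rotations;
- (b) two top-down passes, using $O(1)$ rotations in the worst case.

With either algorithm, $s$ updates cause $O(s/x)$ rotations at nodes of weight at least $x$.

**Theorem 2.** Fix $J\ge1$ and $0<\varepsilon\le1$. With the same storage, one can maintain a $J$-balanced search tree in which every node satisfies
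$$h(v)\le\lceil\log|v|+\varepsilon\rceil .$$
An update is one top-down pass. It uses $O(1)$ amortised rotations, $O(\log n)$ amortised time and polylogarithmic worst-case time.

As in [8, 9], a one-pass update that turns out to be redundant (inserting a present key or deleting an absent one) needs a second pass, only to restore the stored weights.

The table compares these results for $J=2$. Its first two rows give limiting values, as reported in [8].

| | child ratio | grandchild ratio | height | external path length | rotations |
|---|---|---|---|---|---|
| [3, 12] | 0.7071 | 0.5 | $2\log w$ | $1.1462\,w\log w$ | $O(1)$ amortised |
| Jugé [8] | 0.7071 | 0.4783 | $1.8798\log w$ | $1.1271\,w\log w$ | $O(1)$ amortised |
| Theorem 1 | $2/3$ | $2/5$ | $\lceil(1+\varepsilon)\log w\rceil$ | $(1+\varepsilon)w\log w+w$ | $O(1)$ worst case |
| Theorem 2 | $2/3$ | $2/5$ | $\lceil\log w+\varepsilon\rceil$ | $w\log w+2w$ | $O(1)$ amortised |

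In particular, a dictionary can be kept in $\mathsf{GCB}[\alpha,\beta]$ if and only if $\alpha\ge2/3$ and $\beta\ge2/5$, and then $O(1)$ worst-case rotations suffice. The heights match those of [1, 6] for unrestricted trees. By the lower bound of [5], the constant $\varepsilon$ in Theorem 2 cannot be replaced by $o(1)$ while keeping constant amortised rebalancing work.

The barrier at $2/3$ comes from rounding at weight $3$, so we also study the problem with rounding allowed. Let $\Delta(v)$ be the absolute difference between the weights of the children of $v$. For $0<\delta\le1/3$, call a tree **$\delta$-even** if $\Delta(v)\le\max\{1,\delta|v|\}$ at every internal node. At nodes of weight at least $1/\delta$, this means a child ratio of at most $(1+\delta)/2$.

**Theorem 3.** For every fixed $0<\delta\le1/3$, $\delta$-even trees can be maintained with $O(1)$ amortised rotations and $O(\log n)$ amortised time per update.

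**Theorem 4.** Let $\psi=1.3247\ldots$ be the real root of $r^3=r+1$. Fix $0<\delta<(\psi-1)/(\psi+1)=0.1396\ldots$. Every algorithm that maintains $\delta$-even trees by attaching keys at leaves and rotating must perform $\Omega(\log n)$ rotations in some insertion of the sequence $1,2,\dots,n$.

**Limitations.** The constants are large, and we make no claim of practicality. The number of rotations per update is $O((2^J+1/\varepsilon)^3)$ in Theorems 1 and 2, which is a worse dependence on $\varepsilon$ than in [6]. In Theorem 3 it is exponential in $1/\delta$. Theorems 1 and 2 maintain a subclass of the $J$-balanced trees, whereas Jugé's algorithms accept any tree of his class.

**Method and credit.** Our hierarchy resembles a weight-balanced B-tree [2] whose nodes are replaced by perfectly balanced binary trees, as in [1]. Keeping a tree almost full by sharing load among many neighbours goes back to [11, 6]. Scheduling repairs to obtain worst-case bounds is in the spirit of [10].

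With blocks of nearly equal weight, these ideas only give a child ratio slightly above $2/3$. To reach the exact optimum in all generations at once, we make every third block slightly lighter than the others.

We use one standard fact [4]. Two binary trees built over the same sequence of $m$ subtrees can be transformed into each other with fewer than $2m$ rotations, in $O(m)$ time, by passing through a right path. Rearranging subtrees in this way preserves the order of the keys, so we describe only shapes.

## 2. The trees

Let $k_0\le k_1\le\cdots$ be powers of two with $k_0\ge2^{J+8}$. Put
$$t_0=32,\qquad t_{i+1}=32(k_i-6)\,t_i,\qquad B_i=12k_i^2t_i,\qquad B_{-1}=0 .$$

We define *units*, *groups* and *skeletons* recursively. At level $-1$, a unit is a leaf and a group is a single unit. For $i\ge0$:

- A **level-$i$ unit** is a skeleton over a sequence of level-$(i-1)$ groups. It is either *heavy*, with nominal weight $(k_i-1)t_i$, or *light*, with nominal weight $(k_i-13)t_i$. Its *deviation* is the absolute difference between its actual and nominal weights, and must be at most $t_i$.
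- A **level-$i$ group** consists of three consecutive level-$i$ units of types heavy, heavy, light.

A **skeleton** over a sequence of level-$i$ groups is a binary tree that joins their units, in order. A node of the skeleton *covers* the level-$i$ units below it. We require:

- **(S1)** If a node covers $m\ge2$ units, its children cover $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$ units, in either order.
- **(S2)** If $i\ge0$ and a node covers three units, then its child covering two units covers the light one.

Any three consecutive units include exactly one light unit, which lies among the first two or among the last two. So a skeleton always exists and can be built in linear time.

A tree of weight $w$ is **valid**, with *top level* $\ell\ge-1$, if it is a skeleton over a sequence of level-$\ell$ groups and
$$B_\ell\le w\le 2B_{\ell+1}.$$

At a level $i\ge0$, writing $k=k_i$ and $t=t_i$, the weights lie in these ranges:
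$$\text{heavy: }[(k-2)t,\,kt],\qquad \text{light: }[(k-14)t,\,(k-12)t],\qquad \text{group: }[3(k-6)t,\,3kt]. \tag{1}$$
We record four consequences, for $i\ge0$.

- **(F1)** The weights of two units of the same level differ by a factor of at most $\rho=k_0/(k_0-14)$.
- **(F2)** The units of a level-$(i-1)$ group have average weight at least $t_i/32$, and the group has weight at most $t_i/8$. This is clear for $i=0$. For $i\ge1$, use (1) and $3k_{i-1}\le4(k_{i-1}-6)$.
- **(F3)** A level-$i$ unit contains at most $32k_i$ units of level $i-1$, and at least $8(k_i-14)\ge k_0$ of them. This follows from (1) and (F2).
- **(F4)** For $i\le\ell$, the level-$i$ units are exactly the maximal subtrees of weight at most $k_it_i$, because two units together weigh more than this. By (1), the weight of a unit also determines its type.

By (F4), units and their types need not be marked. The header stores $\ell$ and $t_\ell$, and the other parameters are computed during the descent.

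## 3. Balance and height

**Lemma 5.** Every valid tree is $J$-balanced.

*Proof.* Let $u$ be at distance $j$ below $v$, with $1\le j\le J$, and put $N=2^j$. We must show that $|v|/|u|\ge(N+1)/2$. Since $k_0\ge256N$ and $N\ge2$,
$$\rho^{-2}\ge1-\frac{28}{k_0}\ge1-\frac1{5N}\ge\frac{3N+3}{3N+4}.$$
Hence it is sufficient to prove
$$\frac{|v|}{|u|}\ge\frac{3N+4}{6\rho^2}. \tag{2}$$

The node $v$ belongs to a skeleton in which it covers $m\ge2$ units of some level $i$. By (S1), a node at distance $d$ below $v$ covers at most $\lceil m/2^d\rceil$ of these units. So if it covers $m'$ of them, then
$$m\ge(m'-1)2^d+1. \tag{3}$$

*Case 1: $u$ covers $m'\ge2$ units, and $(m,m')\ne(N+1,2)$.* If $m'\ge3$, then (3) gives $m/m'\ge N-(N-1)/m'\ge(2N+1)/3$. If $m'=2$, it gives $m/m'\ge(N+2)/2$. Both bounds are at least $(3N+4)/6$, so (F1) gives (2).

*Case 2: $u$ lies in a level-$i$ unit $U$, possibly at its root.* Let $d\ge1$ be the distance from $v$ to the root of $U$, and put $a=j-d$. The parent of $U$ covers at least two units. By (3) and (F1),
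$$|v|/|U|\ge(2^{d-1}+1)/\rho .$$
If $a=0$, this gives (2).

Suppose that $a\ge1$. By (F3), $U$ is a skeleton over $M\ge k_0\ge N+2$ units. Since $2^a\le N/2$, the node $u$ belongs to this skeleton, and it covers at most $M/2^a+1$ of its units. Therefore
$$\frac{|v|}{|u|}\ge\frac{2^{d-1}+1}{\rho}\cdot\frac{2^a}{\rho\,(1+2^a/M)}=\frac{N/2+2^a}{\rho^2(1+2^a/M)}\ge\frac{N/2+1}{\rho^2}.$$
The last step uses $(N/2+1)2^a/M\le2^{a-1}\le2^a-1$. Again (2) follows.

*Case 3: $m=N+1$ and $u$ covers two units.* Here we prove the required bound directly. If $i=-1$, it holds with equality. Let $i\ge0$, $k=k_i$ and $t=t_i$.

The parent of $u$ covers at least three units, and at most $\lceil(N+1)/(N/2)\rceil=3$. By (S2), $u$ covers one heavy and one light unit. So (1) gives $|u|\le2(k-6)t$.

Among $N+1$ consecutive units, at most $\lfloor N/3\rfloor+1$ are light. As $N$ is a power of two, it is not divisible by $3$. Hence at most $\lfloor N/3\rfloor\le(N-1)/3$ of the $N-1$ units outside $u$ are light. By (1),
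$$|v|-|u|\ge(N-1)(k-2)t-\frac{N-1}3\cdot12t=(N-1)(k-6)t\ge\frac{N-1}2\,|u| .$$
Thus $|v|\ge(N+1)|u|/2$. ∎

**Lemma 6.** Suppose that a node $v$ of a valid tree covers $m\ge2$ units in a skeleton over level-$i$ groups. Then $i+1\le\log|v|$ and
$$h(v)\le\Big\lceil\log|v|+21\sum_{j=0}^i\frac1{k_j}\Big\rceil .$$

*Proof.* Let $H=\sum_{j=0}^i\log(32k_j)$, which is an integer. By (S1) and (F3), every level-$i$ unit has height at most $H$. So
$$h(v)\le\lceil\log m\rceil+H=\lceil\log(m2^H)\rceil .$$
By (1) and the definition of $t_i$,
$$|v|\ge m\prod_{j=0}^i32(k_j-14)=m\,2^H\prod_{j=0}^i\Big(1-\frac{14}{k_j}\Big).$$
This also holds for $i=-1$, and it implies $|v|\ge2^{i+1}$. Finally, for $k\ge512$,
$$-\log\Big(1-\frac{14}k\Big)\le\frac{14}{(k-14)\ln2}\le\frac{21}k .$$
Combining these inequalities proves the height bound. ∎

## 4. Updates

### 4.1 Restructuring operations

**Lemma 7 (recutting).** Let $i\ge0$. A sequence of level-$(i-1)$ groups of total weight $W\ge B_i$ can be assembled into a sequence of level-$i$ groups in which every unit has deviation at most $t_i/4$. The time needed is linear in the length of the given sequence.

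*Proof.* Write $k=k_i$ and $t=t_i$. Let $G=3(k-5)t$ be the total nominal weight of a level-$i$ group, and let $q$ be an integer nearest to $W/G$. Since $W\ge12k^2t$, we have $q\ge4k$. So $\lambda=W/(qG)$ satisfies $|\lambda-1|\le1/(2q)\le1/(8k)$.

Lay the given groups along $[0,W]$, each as an interval whose length is its weight. Cut $[0,W]$ into $3q$ pieces whose lengths are $\lambda$ times the nominal weights in the repeating pattern heavy, heavy, light. Each length is within $t/8$ of its nominal value.

Now round each cut down to a boundary between the given groups. By (F2), each cut moves by at most $t/8$. All cuts move in the same direction, so each length changes by at most $t/8$. Build a skeleton over each resulting piece. ∎

A *level-$i$ container* is a level-$(i+1)$ unit if $0\le i<\ell$, and the whole tree if $0\le i=\ell$. Its weight lies in $[B_i,2B_{i+1}]$. For the whole tree this is part of validity. For a unit it follows from (1), because $32(k_{i+1}-14)(k_i-6)\ge12k_i^2$.

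There are three **level-$i$ operations**, for $i\ge0$.

- **Repair.** Apply Lemma 7 to all the level-$(i-1)$ groups in a level-$i$ container. Build a new skeleton over the result.
- **Promotion**, when $\ell=i-1$ and $w=2B_i$. Apply Lemma 7 to all the level-$(i-1)$ groups of the tree, build a skeleton over the result, and set $\ell=i$.
- **Demotion**, when $\ell=i$ and $w=B_i$. Build a single skeleton over all the level-$(i-1)$ groups of the tree, and set $\ell=i-1$.

Each operation preserves validity. After a promotion or a demotion, $B_\ell<w<2B_{\ell+1}$ for the new value of $\ell$.

A level-$i$ operation creates and destroys units of level $i$ only. Every unit of another level keeps its leaves and its type, and we regard it as the same unit. In particular, an operation at one level never changes a deviation at another level.

A level-$i$ operation acts in a subtree of weight at most $2B_{i+1}$, and only above its level-$(i-1)$ units. By (F2), there are at most $64B_{i+1}/t_i$ such units. Hence
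$$\text{a level-}i\text{ operation takes }O(k_{i+1}^3)\text{ time and rotations.} \tag{4}$$

### 4.2 The one-pass algorithm

Call a level-$i$ unit *tired* if its deviation is at least $t_i/2$.

The *target* of an update with key $z$ is the leaf reached by going left at keys larger than $z$, and right at all other keys. Its position in the leaf order does not depend on the shape of the tree. If $z$ is present, the path to the target passes through $z$.

An update proceeds as follows.

1. If $w=2B_{\ell+1}$, promote. Otherwise, if $w=B_\ell$, demote.
2. For $i=\ell,\ell-1,\dots,0$, start at the root of the level-$i$ container of the target. Look ahead to the level-$i$ unit containing the target, and repair the container if that unit is tired. Then walk down to the level-$i$ unit that now contains the target, adjusting the weights of the nodes left behind by $\pm1$.
3. We have reached a level-$0$ unit, or the whole tree if $\ell=-1$. Perform the update in this subtree and rebuild it as a skeleton over its leaves.

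In a deletion, the key $z$ may have been passed in step 2. The target is then the leftmost leaf of the final unit. As usual, we remove the smallest key of that unit and write it over $z$. Step 3 takes $O(B_0)=O(k_0^2)$ time and rotations.

After step 2, no unit containing the target is tired, and $w$ is strictly inside its permitted range. The update changes each of these weights by at most one. So the tree remains valid.

Define the *potential* of a level-$i$ unit $U$, for $i\ge0$, by
$$\varphi(U)=\min\Big\{1,\ \max\Big\{0,\ \frac{4\,\mathrm{dev}(U)}{t_i}-1\Big\}\Big\},$$
where $\mathrm{dev}(U)$ is its deviation. The potential is $0$ when $U$ is created and $1$ when $U$ is tired. An update raises it by at most $4/t_i$, and only if the target is in $U$.

**Lemma 8.** A sequence of $s$ updates causes at most $5s/t_i$ level-$i$ operations.

*Proof.* The total potential of the level-$i$ units starts at zero and is nonnegative. It rises by at most $4/t_i$ per update, and falls by at least $1$ at each level-$i$ repair. So there are at most $4s/t_i$ such repairs.

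Level-$i$ promotions and demotions alternate, at weights $2B_i$ and $B_i$ respectively. So there are at most $s/B_i\le s/t_i$ of them. ∎

### 4.3 One repair per update

Suppose now that all $k_i$ equal $k$. The *lazy algorithm* adds a read-only descent between steps 1 and 2. This descent finds the **lowest** level, if any, at which the unit containing the target is tired. Step 2 then repairs at that level only.

**Lemma 9.** The lazy algorithm keeps the tree valid.

*Proof.* Only the bounds on deviations need proof. Argue by induction, assuming that the tree was valid before the current update and before every earlier update.

Let $U$ be a level-$i$ unit whose deviation exceeds $t_i/2$ after the current update. Its deviation was at most $t_i/4$ when it was created. It is an integer, and it changes by at most one per update. Consider the last moment between updates at which it equalled $t_i/2$. Let $\tau$ be the number of subsequent updates with target in $U$.

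Each of these $\tau$ updates found $U$ tired, so it made a repair at some level $j\le i$. Since $U$ survived, $j<i$. Thus each of them destroyed a tired unit of lower level inside $U$.

Let $\Phi$ be the total potential of the units of levels $0,\dots,i-1$ inside $U$. Note that $\sum_{j\ge0}1/t_j\le1/16$. At the chosen moment, $\Phi$ is at most the number of these units, so by (1),
$$\Phi\le\sum_{j=0}^{i-1}\frac{kt_i}{(k-14)t_j}\le\frac{t_i}8 .$$
Each of the $\tau$ updates lowers $\Phi$ by at least $1$ through its repair. It then raises $\Phi$ by at most $\sum_j4/t_j\le1/4$. Other updates do not change $\Phi$.

Hence $3\tau/4\le t_i/8$, so $\tau\le t_i/6$. The deviation of $U$ is therefore at most $t_i/2+t_i/6<t_i$. ∎

Every lazy repair destroys a tired unit, so Lemma 8 also holds for the lazy algorithm.

### 4.4 Proofs of Theorems 1 and 2

Let $k$ be the least power of two with $k\ge\max\{2^{J+8},42/\varepsilon\}$.

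*Proof of Theorem 1.* Take $k_i=k$ for all $i$. Lemma 5 gives $J$-balance. Lemma 6 gives $h(v)\le\lceil(1+21/k)\log|v|\rceil$.

By (4), each operation inspects and rearranges $O(k^3)$ nodes at the top of the current subtree. So the look-ahead is fixed, and an update takes $O(\log n)$ worst-case time.

By Lemma 8, the one-pass algorithm uses $O(k^2+\sum_ik^3/t_i)=O(k^3)$ amortised rotations. This proves (a).

A lazy update performs at most one promotion or demotion, at most one repair, and step 3. It therefore uses $O(k^3)$ rotations in the worst case. With Lemma 9, this proves (b).

A level-$i$ operation can rotate at a node of weight at least $x$ only if $2B_{i+1}\ge x$, which implies $t_i=\Omega(x)$. The $t_i$ grow geometrically, so summing Lemma 8 over these levels gives $O(s/x)$ rotations. Step 3 contributes $O(s)$ rotations, and only when $x\le2B_0+1=O(1)$. ∎

*Proof of Theorem 2.* Use the one-pass algorithm with $k_i=k\cdot4^{\lceil\log(i+1)\rceil}$. Then
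$$k(i+1)^2\le k_i<4k(i+1)^2 ,$$
so $21\sum_i1/k_i\le42/k\le\varepsilon$. Lemmas 5 and 6 give the balance and height bounds.

By (4), Lemma 8 and $t_i\ge2^i$, the amortised restructuring time, including rotations, is
$$O\Big(k^2+\sum_{i\ge0}\frac{k^3(i+2)^6}{2^i}\Big)=O(k^3).$$
The rest of an update takes $O(\log n)$ time. Since $\ell\le\log w$, (4) bounds the worst-case time by $O(\log^7w)$. ∎

The path length bounds in the table follow because the external path length is at most $w$ times the height.

## 5. Balance arbitrarily close to one half

We prove Theorem 3 by making partial rebuilding sublinear. A rebuilt tree will reuse most of the old tree in the form of intact subtrees.

Fix $0<\delta\le1/3$. In a $\delta$-even tree, every child has between $1/3$ and $2/3$ of the weight of its parent. Call a node *fresh* if $\Delta(v)\le\max\{1,\delta|v|/2\}$. Put
$$p=\lceil8/\delta\rceil+1,\qquad w_0=3p\,2^p,\qquad\theta=2^{-p}/6 .$$
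Choose $c\in(0,1)$ small enough that $(p+1)^c(1-\theta)^{1-c}\le1$.

**Lemma 10.** Let $T$ be $\delta$-even, and let $I$ be an interval of $w$ consecutive leaves of $T$. There is a binary tree on $I$ consisting of at most $w_0w^{1-c}$ subtrees of $T$, joined by fresh nodes. Its description can be computed in $O(w^{1-c}(1+\log|T|))$ time.

*Proof.* We use induction on $w$. If $w\le w_0$, join the single leaves by repeated halving.

Let $w>w_0$. Walk from the root of $T$ towards leaf number $\lfloor w/2\rfloor+1$ of $I$. Let $Y$ be the first subtree of weight at most $2^{-p}w$ on this path. Its leaves lie in $I$, and
$$p<2^{-p}w/3<|Y|\le2^{-p}w .$$
Let $y_1$ be the number of leaves from the first leaf of $Y$ to the end of $I$. Then $w/2\le y_1\le w/2+|Y|\le2w/3$.

Define $\lambda>0$ by $y_1\lambda^{p-1}=|Y|$. We have $(2\lambda)^{p-1}=2^{p-1}|Y|/y_1\in[1/4,1]$, and therefore
$$0\le1-2\lambda\le\frac{\ln4}{p-1}\le\frac\delta4 .$$

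For $1\le j\le p$, let $I_j$ be the interval of $y_j=\lfloor y_1\lambda^{j-1}\rfloor$ leaves that starts at the first leaf of $Y$. Make $I_1$ the right child of $I$. For $j<p$, make $I_{j+1}$ the left child of $I_j$. On $I_p$, reuse the subtree $Y$.

These $p$ new nodes are fresh. At the root,
$$\Delta=2y_1-w\le2^{1-p}w\le\delta w/2 .$$
At $I_j$ we have $|y_{j+1}-\lambda y_j|<1$ and $y_j\ge|Y|>8/\delta$, so
$$\Delta=|y_j-2y_{j+1}|\le(1-2\lambda)y_j+2\le\delta y_j/2 .$$

There remain $p$ nonempty intervals, of sizes $w_1,\dots,w_p$ summing to $w-|Y|$. Treat them recursively. Note that $w-|Y|+1\le w-|Y|/2\le(1-\theta)w$. By concavity, the number of subtrees used is at most
$$w_0\Big(1+\sum_{j=1}^pw_j^{1-c}\Big)\le w_0\,(p+1)^c\,(w-|Y|+1)^{1-c}\le w_0w^{1-c}.$$
Each recursive call needs at most one descent in $T$, which gives the time bound. ∎

*Proof of Theorem 3.* Walk towards the target. At a node $v$ of weight $w>w_0$, test whether $\Delta(v)\ge3\delta w/4$. If so, rebuild its subtree by Lemma 10, taking $T$ to be this subtree and $I$ to be all its leaves. This costs $O(w^{1-c}\log w)=O(w^{1-c/2})$ time and rotations. Then move to the appropriate child.

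At the first subtree of weight at most $w_0$, perform the update as in step 3 of Section 4.2, rebuilding that subtree by repeated halving. Unless it is the whole tree, this subtree has weight greater than $w_0/3$, so it contains the successor key if a deletion needs one.

Each node of weight $w>w_0$ left behind on the path has $\Delta<3\delta w/4$ before the key is inserted or deleted. Afterwards it has $\Delta\le3\delta w/4+1\le\delta(w-1)$. So the tree remains $\delta$-even.

For the cost, say that a node is *renewed* whenever a rebuilding places it as a fresh node. Nodes inside reused subtrees are not renewed. Between renewals, the weight and imbalance of a node change only through updates that pass through it, and by at most one per update.

Suppose that a node triggers a rebuilding at weight $w>w_0$, and that $\tau$ updates have passed through it since its last renewal. Then
$$3\delta w/4\le\max\{1,\delta(w+\tau)/2\}+\tau\le\delta w/2+2\tau ,$$
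so $\tau\ge\delta w/8$. Charge the rebuilding evenly to the last $\lceil\delta w/8\rceil$ of these updates. Each of them saw the node at some weight $x\le2w$, and is charged $O(w^{-c/2})=O(x^{-c/2})$.

An update is charged at most once for each node on its path. The weights along that path decrease by a factor of at least $3/2$ at each step, so the total charge is $O(1)$. The descent itself takes $O(\log n)$ time. ∎

## 6. A worst-case lower bound

Give the leaves $1,\dots,m$ positive real weights. Call a binary tree on an interval of these leaves *$r$-good* if the weights of any two siblings differ by a factor of at most $r$.

**Lemma 11 (rigidity).** Let $1\le r<\psi$. If two $r$-good trees have the same leftmost leaf, then one is a subtree of the other. In particular, each interval carries at most one $r$-good tree.

*Proof.* We use downward induction on the index $a$ of the leftmost leaf. The case $a=m$ is trivial.

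Climb the left spines of the two trees together, starting from the leaf $a$. Suppose that we have reached the same subtree $P$ in both, and that $P$ is the whole of neither tree. Let $Q$ and $Q'$ be its right siblings in the two trees.

The trees $Q$ and $Q'$ have the same leftmost leaf, and its index exceeds $a$. By induction, one is a subtree of the other. If it were a proper subtree, their weights would differ by a factor of at least $1+1/r$.

However, both weights are within a factor $r$ of $|P|$. So they differ by a factor of at most $r^2$, and $r^2<1+1/r$ because $r<\psi$.

Hence $Q=Q'$, and the parents of $P$ are identical subtrees. Continue until one of the two roots is reached. ∎

*Proof of Theorem 4.* Let $n$ be large and put $W=n+1$. The keys arrive in increasing order, so the weight of the root's left subtree stays constant as long as the root key does. This weight is at most $2W/9$ when the tree has weight $\lfloor W/3\rfloor$, and at least $W/3$ at the end. Hence some insertion changes the root key and produces a tree $T'$ of weight $w\ge W/3$.

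Let $T$ be the preceding tree with the new key attached and no rotations performed. Rotations made before attaching the key could equally be made afterwards. So the rotations of this insertion transform $T$ into $T'$.

In both trees, every node satisfies $\Delta(v)\le\max\{1,\delta|v|\}+1$, and every child has at least a quarter of the weight of its parent. Fix $r$ with $(1+\delta)/(1-\delta)<r<\psi$. There is a constant $C=C(\delta)$ such that, in both trees, the children of any node of weight at least $C$ have weight ratio at most $r$.

Identify each node with its interval of leaves. Consider the maximal intervals, other than the whole leaf set, that are nodes of both $T$ and $T'$. They partition the leaves. Contract each of them to a single leaf of the same weight.

This gives two trees on the same weighted sequence of leaves. They are different, because their roots split the sequence at different places. By Lemma 11, one of them is not $r$-good. That tree has an internal node $v$ with $|v|<C$, and the depth of $v$ exceeds $\log_4(w/C)$.

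By maximality of the contracted intervals, no node on the path to $v$, apart from the root, is common to $T$ and $T'$. A rotation replaces exactly one interval by another. The insertion therefore performs at least $\log_4(w/C)=\Omega(\log n)$ rotations. ∎

The $1/3$-even trees are exactly the $\mathsf{BB}[1/3]$ trees. So $O(1)$ worst-case rotations are possible for $\delta=1/3$ by Theorem 1, and impossible for $\delta<0.1396\ldots$ by Theorem 4. We leave the exact threshold open, as well as whether the rotation bound of Theorem 2 can be made worst-case.
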